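\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Complex Banach Spaces, the 2-Summing Property, and Row Dilations}
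\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias, Figiel, Johnson, and Schechtman proved that a real Banach space with the $2$-summing property has dimension at most two. They also showed that complex $\ell_\infty^3$ has the property, and they left the complex case open. We prove that a complex Banach space with the $2$-summing property has dimension at most three, and that all spaces of larger dimension fail the property by a uniform factor. The proof is a local study of row dilations near the boundary of a compact convex set.
\end{abstract}

\maketitle

\section{Introduction}

One form of Grothendieck's theorem says that every bounded operator from a $C(K)$ space or an $L_1$ space into a Hilbert space is $2$-summing \cite{DJT}. Recall that the \textit{$2$-summing norm} $\pi_2(S)$ of an operator $S$ from a Banach space $X$ into a Hilbert space is the supremum of the Hilbert--Schmidt norms of $SA$, taken over all contractions $A: \ell_2^k \to X$ and all $k$. One always has $\|S\| \leq \pi_2(S)$, and Grothendieck's theorem reverses this inequality up to a constant. Arias, Figiel, Johnson, and Schechtman \cite{AFJS} studied the spaces for which no constant is needed.

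\begin{definition}
A Banach space $X$ has the \textit{$2$-summing property} if $\pi_2(S) = \|S\|$ for every operator $S$ from $X$ into a Hilbert space.
\end{definition}

The property is sensitive to the scalar field. The only nonzero real examples are $\bR$ and $\ell_\infty^2$. Over $\bC$, every example is still finite-dimensional, but $\ell_\infty^3$, its subspaces, and their duals all have the property, while $\ell_\infty^4$ does not \cite{AFJS}. The complex examples were not determined in \cite{AFJS}, and as far as we know, no upper bound for their dimension has been found since.

Much of the interest in the complex case comes from dilation theory. The $2$-summing property is equivalent to Property P of Bagchi and Misra \cite{BM}, an observation due to Pisier. It holds precisely when all contractive ``little'' Parrott homomorphisms, whose off-diagonal block is a single row, are completely contractive. See \cite[\S 6]{GMR} and \cite[\S 17]{Sarkar} for recent accounts. In particular, it is necessary for the minimal and maximal operator space structures of $X$ to agree. That stronger condition fails in dimension at least five by Paulsen \cite{Paulsen}, and in dimension at least three by an argument of Ricard \cite[Chapter 3]{Pisier}. Its two-dimensional case is the subject of \cite{Ray26, GMMR26b}. The estimates behind these dimension bounds grow with the dimension, so they have no analogue here: on $\ell_\infty^n$, the ratio $\pi_2(S)/\|S\|$ is bounded independently of $n$.

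Progress on the $2$-summing property itself has concerned particular families. Two-dimensional spaces of $2 \times 2$ matrices are treated in \cite{MPV}, and Reinhardt balls in $\bC^2$ are treated in \cite{Ray20}. Most recently, Gupta, Mal, Misra, and Ray \cite{GMMR26a} proved that complex $\ell_\infty^n$ has the stronger Property Q of \cite{BM} exactly when $n \leq 3$.

Our approach comes from Passer's study \cite{Passer} of absolute extreme points. There, the dilations of a boundary point of a convex set are read off from the second-order shape of the boundary. A Euclidean ball that touches from inside produces nontrivial dilations \cite[Corollary 3.5]{Passer}, and the off-diagonal entries of a dilation are controlled by the square root of the depth below a supporting hyperplane \cite[Theorems 3.7 and 3.8]{Passer}. The same paper exploits the fact that complex row contractions are not closed under conjugation in self-adjoint coordinates. We apply this local method to row dilations, where it again exposes a mismatch between real and complex parameters. We also borrow the use of Pietsch measures from \cite{AFJS} and John's determinant maximization \cite{John}. Our affine rescaling is in the spirit of the scaling method for convex domains \cite{Frankel}.

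We prove that \textit{every complex Banach space with the $2$-summing property has dimension at most three} (Theorem \ref{thm:main}). By the example of $\ell_\infty^3$, this is sharp. Section \ref{sec:row} reduces the problem to a dilation property of compact convex subsets of $\bC^m$. Section \ref{sec:geometry} shows that this property forces complex dimension at most two, with no regularity assumption on the set. It then derives a uniform gap in all higher dimensions, along with a consequence for Parrott homomorphisms. We do not classify the examples of dimension two or three.

\section{Row Dilations of Compact Convex Sets}\label{sec:row}

From now on, Banach spaces are complex, and $B_X$ is the closed unit ball of $X$. We use the following part of \cite{AFJS}.

\begin{theorem}\label{thm:AFJS} \cite{AFJS}
A Banach space with the $2$-summing property is finite-dimensional, and its dual also has the property. The space $\ell_\infty^3$ has the $2$-summing property.
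\end{theorem}

Suppose $X$ is finite-dimensional. By the Pietsch domination theorem \cite[Theorem 2.12]{DJT}, $X$ has the $2$-summing property if and only if for every positive semidefinite Hermitian form $Q$ on $X$ with $Q \leq 1$ on $B_X$, there is a probability measure $\mu$ on $B_{X^*}$ such that
\begin{equation}\label{eq:pietsch}
Q(z) \leq \int |f(z)|^2 \, d\mu(f), \qquad z \in X.
\end{equation}
We will localize this condition to a face of $B_{X^*}$.

Points of $\bC^m$ are columns, and complex linear functionals are rows. For a Hermitian matrix $\Sigma$ and a functional $u$, write $\Sigma[u] = u \Sigma u^*$, so that $(vv^*)[u] = |u(v)|^2$. A real subspace $L \subseteq \bC^m$ is \textit{totally real} if $L \cap iL = \{0\}$. The \textit{real} and \textit{complex dimensions} of a convex set are the dimensions of its real and complex affine hulls. A convex set in $\bC^m$ is \textit{spanning} if its complex dimension is $m$.

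Given a compact convex set $K \subseteq \bC^m$ and $p \in K$, let $\cM(K,p)$ be the set of covariance matrices
\[ \Cov(\mu) = \int (f - p)(f - p)^* \, d\mu(f) \]
of probability measures $\mu$ on $K$ with barycenter $p$. This set is compact and convex.

\begin{definition}\label{def:RDP}
A matrix $\Sigma \geq 0$ is \textit{admissible} for $K$ at $p$ if
\[ \Sigma[u] \leq r^2 - |u(p) - c|^2 \]
whenever $u$ is a linear functional and $u(K)$ lies in the closed disk with center $c$ and radius $r \geq 0$. We say that $K$ has the \textit{row dilation property} if for every $p \in K$ and every $\Sigma$ that is admissible at $p$, there is some $\Gamma \in \cM(K,p)$ with $\Sigma \leq \Gamma$.
\end{definition}

To explain the name, write $\Sigma = \sum_l v_l v_l^*$. Admissibility says that each affine function $u - c$ that is bounded by $1$ on $K$ gives a row contraction
\[ \begin{bmatrix} u(p) - c & u(v_1) & \cdots & u(v_k) \end{bmatrix}. \]
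Every member of $\cM(K,p)$ is admissible, since $\int |u - c|^2 \, d\mu = \Cov(\mu)[u] + |u(p) - c|^2$. The row dilation property asks that all admissible rows be accounted for in this way.

If $u$ is constant on $K$, then $\Sigma[u] = 0$ for every admissible $\Sigma$. It follows that the property depends only on $K$ as a subset of its complex affine hull, and it is preserved by complex affine isomorphisms.

\begin{lemma}\label{lem:faces}
If $K$ has the row dilation property, then so does every face $F$ of $K$.
\end{lemma}
\begin{proof}
A matrix that is admissible for $F$ at $p \in F$ is also admissible for $K$ at $p$. A probability measure on $K$ with barycenter in $F$ is supported on $F$, so $\cM(K,p) = \cM(F,p)$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $X$ be an $n$-dimensional space with the $2$-summing property. For every unit vector $x \in X$, the face
\[ K_x = \{ f \in B_{X^*} : f(x) = 1 \} \]
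has the row dilation property. For some $x$, this face has complex dimension $n - 1$.
\end{proposition}
\begin{proof}
Identify $X^*$ with $\bC^n$, and regard elements of $X$ as functionals on $\bC^n$. Suppose that $Q \leq 1$ on $B_X$ and $Q(x) = 1$. Any measure $\mu$ that satisfies (\ref{eq:pietsch}) then has $|f(x)| = 1$ almost everywhere. Pushing $\mu$ forward by $f \mapsto \overline{f(x)} f$, we may assume that it is supported on $K_x$.

Let $\Sigma$ be admissible for $K_x$ at $p$, and set $Q(z) = |p(z)|^2 + \Sigma[z]$. Each $z \in B_X$ maps $K_x$ into the closed unit disk, so $Q \leq 1$ on $B_X$. Also, $\Sigma[x] = 0$, so $Q(x) = 1$. We obtain a probability measure $\mu$ on $K_x$ for which
\[ H := \int ff^* \, d\mu - pp^* - \Sigma \geq 0. \]
Since $H[x] = \Sigma[x] = 0$ and both matrices are positive semidefinite, $Hx^* = \Sigma x^* = 0$. This says that $\int f \, d\mu = p$, and therefore $\Sigma \leq \Cov(\mu)$.

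For the last claim, take any positive definite $Q$ whose maximum on $B_X$ is $1$, attained at $x$. Then (\ref{eq:pietsch}) holds for a measure on $K_x$, so $K_x$ spans $X^*$ linearly. Its complex affine hull is therefore the whole hyperplane $\{f : f(x) = 1\}$.
\end{proof}

By Theorem \ref{thm:AFJS} and Proposition \ref{prop:reduction}, the row dilation property holds for a triangle that spans $\bC^2$ and for the closed bidisk, as these are faces of the balls of $\ell_1^3$ and $\ell_\infty^3$. The next two examples show ways in which it can fail. The first is the row version of \cite[Corollary 3.4]{Passer}.

\begin{example}\label{ex:ball}
Let $K$ be the Euclidean unit ball of $\bC^m$, $m \geq 2$, and let $p$ and $v$ be orthonormal. If $|u - c| \leq r$ on $K$, then $\|u\| + |c| \leq r$, and hence $|u(p) - c|^2 + |u(v)|^2 \leq r^2$. So $vv^*$ is admissible at $p$, although $\cM(K,p) = \{0\}$.
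\end{example}

The second uses a standard extreme correlation matrix of rank two. Compare \cite[Example 2.3]{AFJS}.

\begin{example}\label{ex:tridisk}
Let $K$ be the closed tridisk, and set $p = (0, a, a)$ and $v = (1, a, ia)$, where $a = 1/\sqrt{2}$. Each pair $(p_l, v_l)$ is a unit vector, so $vv^*$ is admissible at $p$ by the triangle inequality. Suppose $vv^* \leq \Cov(\mu)$ for a measure with barycenter $p$. Comparing diagonals shows that $\mu$ lives on the torus and that $\Cov(\mu) = vv^*$. Thus $\mu$ lives on points $p + \xi v$ with $|\xi| = 1$ and $|1 + \xi| = |1 + i\xi| = \sqrt{2}$. The last two equations force $\re \xi = \im \xi = 0$, a contradiction.
\end{example}

\section{Geometry of the Row Dilation Property}\label{sec:geometry}

A general convex set need not resemble either example, and its boundary may have no useful curvature at any point. We therefore let the barycenter approach a face, and we rescale so that the covariances keep a fixed size. A disk that constrains one of the stretched directions becomes a half-plane in the limit. This introduces a real structure, which the admissible matrices do not have to respect.

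We use one standard fact repeatedly. Let $\cM$ be a compact convex set of positive semidefinite $m \times m$ matrices that contains an invertible matrix, and let $\Gamma_0$ maximize the determinant on $\cM$. Differentiating $\log\det$ along segments gives
\begin{equation}\label{eq:john}
\tr(\Gamma_0^{-1} \Gamma) \leq m, \quad \text{and hence} \quad \Gamma \leq m \Gamma_0, \qquad \Gamma \in \cM.
\end{equation}

Through Proposition \ref{prop:ball}, $K \subseteq \bC^m$ is a spanning compact convex set with the row dilation property, and $F$ is a face of $K$ that is not spanning. Translate so that $0$ lies in the relative interior of $F$, and set
\[ L = \spn_\bR K, \qquad d = \dim_\bR L, \qquad L_F = \spn_\bR F, \qquad V = L_F + iL_F, \qquad N = V^\perp. \]
Note that $N \neq \{0\}$. Let $P$ be the orthogonal projection onto $V$, and fix a point $p_*$ in the relative interior of $K$.

\begin{lemma}\label{lem:rescale}
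There are points $p_j = \delta_j p_*$, with $0 < \delta_j \leq 1/2$ and $\delta_j \to 0$, and invertible matrices $C_j$, such that the following hold.
\begin{enumerate}
\item Each $C_j$ is the identity on $V$. Moreover, $C_j \to P$ and $C_j^{-1} p_j \to 0$.
\item If $K_j = C_j^{-1}(K - p_j)$, then the sets $\cM(K_j, 0)$ are uniformly bounded, and they contain matrices that converge to a positive definite matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu_F$ be the uniform measure on a small ball of $L_F$ about $0$, and let $\mu_*$ be the uniform measure on a small ball of $L$ about $p_*$. Their covariances have ranges $V$ and $\bC^m$. For $0 < \delta \leq 1/2$, the measure $(1 - \delta)\mu_F + \delta \mu_*$ has barycenter $\delta p_*$, and its covariance is at least $(1-\delta)\Cov(\mu_F) + \delta \Cov(\mu_*)$. Let $\Gamma_\delta$ maximize the determinant on $\cM(K, \delta p_*)$. By (\ref{eq:john}), there is a constant $\kappa > 0$ with
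\begin{equation}\label{eq:lower}
\Gamma_\delta \geq \kappa (P + \delta I).
\end{equation}

Choose $\delta_j \to 0$ so that $B_j := \Gamma_{\delta_j}^{1/2}$ converges to a matrix $B$. Then $B^2 \in \cM(K,0) = \cM(F,0)$, so $B$ vanishes on $N$. By (\ref{eq:lower}), the maps $B_j^{-1}|_V$ are uniformly bounded, and $\|B_j^{-1}\| = O(\delta_j^{-1/2})$.

Define $C_j$ to be the identity on $V$ and $B_j$ on $N$, so that $C_j \to P$. The matrices $U_j = B_j^{-1} C_j$ are bounded, and they are the identity on $N$. Along a subsequence they converge to some $U$, and $BU = P$. If $Ug = 0$, then $Pg = 0$, so $g \in N$ and $g = Ug = 0$. Thus $U$ is invertible, and so is $C_j$ for large $j$.

Now $C_j^{-1} = U_j^{-1} B_j^{-1}$, which gives $C_j^{-1} p_j = O(\delta_j^{1/2})$. The set $\cM(K_j, 0)$ contains
\[ C_j^{-1} \Gamma_{\delta_j} (C_j^{-1})^* = (U_j^* U_j)^{-1} \longrightarrow (U^*U)^{-1}, \]
and by (\ref{eq:john}), all of its members are dominated by $m (U_j^* U_j)^{-1}$.
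\end{proof}

Each $K_j$ is spanning and has the row dilation property. If $u \neq 0$ maps $K_j$ into the disk with center $c$ and radius $r$, then $r^2 - |c|^2 > 0$, since $\cM(K_j,0)$ contains a positive definite matrix. After multiplying by a complex scalar, we may assume that $c \geq 0$ and $r^2 - c^2 = 1$. So, if
\begin{equation}\label{eq:Uj}
\cU_j = \left\{ (u, c) : c \geq 0 \text{ and } |u(g)|^2 - 2c \re u(g) \leq 1 \text{ for all } g \in K_j \right\},
\end{equation}
then $\Sigma \geq 0$ is admissible for $K_j$ at $0$ precisely when $\Sigma[u] \leq 1$ for all $(u,c) \in \cU_j$. By Lemma \ref{lem:rescale}, the functionals that occur here lie in a fixed closed ball $\mathcal{B}$. We pass to a subsequence along which three limits exist.
\begin{itemize}
\item The sets $\cM(K_j, 0)$ converge in the Hausdorff metric to a compact convex set $\cM$, which contains a positive definite matrix.
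\item The real subspaces $C_j^{-1} L$ converge to a real subspace $\widehat{L}$ of dimension $d$.
\item The closures of the sets $\cU_j$ in the compact space $\mathcal{B} \times [0, \infty]$ converge in the Hausdorff metric.
\end{itemize}
Let $\cU$ be the compact set of all $u$ such that $(u,c)$ lies in the last limit for some $c$. Let $\cU_\infty \subseteq \cU$ consist of those $u$ for which one can take $c = \infty$. Finally, set
\[ W = \{ n \in N : \re u(n) = 0 \text{ for all } u \in \cU_\infty \}. \]
In the proofs below, a given $u \in \cU$ comes with pairs $(u_j, c_j) \in \cU_j$ such that $u_j \to u$, and we take $c_j \to \infty$ when $u \in \cU_\infty$. We write $w_j = u_j C_j^{-1}$ for the same functionals in the original coordinates. The set $w_j(K)$ has diameter at most $2\sqrt{1 + c_j^2}$, and $K$ is spanning, so
\begin{equation}\label{eq:wj}
\|w_j\| = O(1 + c_j).
\end{equation}

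\begin{lemma}\label{lem:limit}
The limit objects have the following properties.
\begin{enumerate}
\item\label{it:dom} A matrix $\Sigma \geq 0$ is dominated by a member of $\cM$ if and only if $\Sigma[u] \leq 1$ for all $u \in \cU$. In particular, no nonzero vector is annihilated by all of $\cU$.
\item\label{it:types} Every $u \in \cU \setminus \cU_\infty$ vanishes on $N$. Every $u \in \cU_\infty$ is purely imaginary on $L_F + W$.
\item\label{it:real} The subspace $W$ is totally real.
\item\label{it:span} If $D$ is Hermitian and $D[u] = 0$ for all $u \in \cU$, then $D \in \spn_\bR \cM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:dom}) The inequalities hold for members of $\cM$ by taking limits. Conversely, if they hold for $\Sigma$ and $0 < t < 1$, then $t \Sigma$ is admissible for $K_j$ at $0$ when $j$ is large. Apply the row dilation property, let $j \to \infty$, and then let $t \to 1$. The last claim holds because $\cM$ is bounded.

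(\ref{it:types}) If $u \notin \cU_\infty$, then the $c_j$ are bounded, and so are the $w_j$ by (\ref{eq:wj}). For $n \in N$, we have $u_j(n) = w_j(C_j n) \to 0$. Now let $u \in \cU_\infty$. By (\ref{eq:Uj}),
\begin{equation}\label{eq:halfplane}
\re u_j(g) \geq -\frac{1}{2c_j}, \qquad g \in K_j.
\end{equation}
For $y \in F$, the points $y - C_j^{-1} p_j \in K_j$ converge to $y$, so $\re u(y) \geq 0$. Since $0$ is in the relative interior of $F$, it follows that $\re u = 0$ on $L_F$. The claim for $W$ is its definition.

(\ref{it:real}) By (\ref{it:types}), a vector in $W \cap iW$ is annihilated by all of $\cU$.

(\ref{it:span}) Let $\Gamma_0$ maximize the determinant on $\cM$. For small $\varepsilon > 0$, (\ref{it:dom}) provides $\Gamma_\pm \in \cM$ with $H_\pm := \Gamma_\pm - (\Gamma_0 \pm \varepsilon D) \geq 0$. By (\ref{eq:john}), we have $\tr(\Gamma_0^{-1}(H_+ + H_-)) \leq 0$. Thus $H_\pm = 0$, and $\varepsilon D = \Gamma_+ - \Gamma_0$.
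\end{proof}

The members of $\cM$ need not come from measures on a limit of the sets $K_j$, since a small mass far away may contribute to a covariance. However, such a mass does not contribute to the block that links $V$ and $N$.

\begin{lemma}\label{lem:random}
Every $\Gamma \in \cM$ has the form $\bE[gg^*]$ for a random vector $g$ with values in $\widehat{L}$, such that $y = Pg$ and $\tau = (I - P) g$ satisfy
\begin{enumerate}
\item $y \in L_F$ almost surely, and
\item $\bE[\theta(y) \tau] \in W$ for every real linear map $\theta: V \to \bR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose random vectors $g_j \in K_j$ with mean zero and $\bE[g_j g_j^*] \to \Gamma$. Along a subsequence, their covariances as vectors in $\bR^{2m}$ also converge. Let $g$ be a centered Gaussian vector in $\bR^{2m}$ with the limiting covariance. Then $\bE[gg^*] = \Gamma$, and $g \in \widehat{L}$ because $g_j \in C_j^{-1} L$.

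The vectors $f_j = C_j g_j \in K - p_j$ are uniformly bounded, and $\bE \|f_j - P g_j\|^2 \to 0$. Any weak limit of the laws of the $f_j$ is a measure on $K$ with barycenter $0$, so it is supported on $F$. Hence $\bE[ \operatorname{dist}(Pg_j, L_F)^2] \to 0$, which proves (1).

Let $u \in \cU_\infty$. Since $\re u_j(g_j)$ has mean zero, (\ref{eq:halfplane}) gives $\bE |\re u_j(g_j)| \leq 1/c_j$. As the $f_j$ are uniformly bounded,
\[ \bE[ \theta(y) \re u(g) ] = \lim_{j \to \infty} \bE[ \theta(Pf_j) \re u_j(g_j) ] = 0. \]
Finally, $\re u(g) = \re u(\tau)$ by (1) and Lemma \ref{lem:limit}(\ref{it:types}). This proves (2).
\end{proof}

These two lemmas leave very few possibilities for the face $F$.

\begin{proposition}\label{prop:faces}
Suppose $F$ is not a single point. Then one of the following holds.
\begin{enumerate}
\item\label{case:segment} $F$ is a line segment, and $W = \{0\}$.
\item\label{case:hyper} $L_F = V$ and $\dim_\bC N = 1$. That is, $F$ has nonempty interior in a complex hyperplane.
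\end{enumerate}
\end{proposition}
\begin{proof}
We use the notation $g = y + \tau$ of Lemma \ref{lem:random}.

\smallskip
\textit{Step 1: if $W \neq \{0\}$, then $L_F = V$.} Fix a nonzero $n \in W$. By Lemma \ref{lem:limit}, there is some $u_0 \in \cU_\infty$ for which $u_0(n)$ is nonzero and imaginary. Given $y_0 \in L_F$, let $D = i(y_0 n^* - n y_0^*)$. For each $u \in \cU$, either $u(n) = 0$ or both $u(y_0)$ and $u(n)$ are imaginary, so
\[ D[u] = -2 \im \big( u(y_0) \overline{u(n)} \big) = 0. \]
Therefore $D \in \spn_\bR \cM$. Consider the real linear map $\Lambda(H) = P H (I - P) u_0^*$. For $\Gamma \in \cM$, Lemma \ref{lem:random} gives $\bE[y \re u_0(\tau)] = 0$, and hence
\[ \Lambda(\Gamma) = \bE\big[ y \, \overline{u_0(\tau)} \big] = -i \, \bE[ y \im u_0(\tau) ] \in iL_F. \]
It follows that $\Lambda(D) = i \, \overline{u_0(n)} \, y_0$ belongs to $iL_F$. This vector is a nonzero real multiple of $y_0$. Thus $L_F \subseteq iL_F$, which means that $L_F = V$.

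\smallskip
\textit{Step 2: if $L_F = V$, then $\dim_\bC N = 1$.} In this case, every $u \in \cU_\infty$ vanishes on $V$. So each member of $\cU$ vanishes on $V$ or on $N$. Define a norm on $\bC^m$ by $\|v\|_\cU = \max_{u \in \cU} |u(v)|$. Since $V \neq \{0\}$, we may fix $y_0 \in V$ and $\phi \in \cU$ with $\phi(y_0) = \|y_0\|_\cU = 1$. Note that $\phi$ vanishes on $N$.

Let $n \in N$ have $\|n\|_\cU \leq 1$. Then $v = y_0 + n$ has $\|v\|_\cU = 1$, so $vv^* \leq \bE[gg^*]$ for a random vector $g$ as in Lemma \ref{lem:random}. This inequality says that the map $u(g) \mapsto u(v)$ is a contractive functional on a subspace of $L_2$. Hence there is a scalar random variable $\xi$ with $\bE|\xi|^2 \leq 1$ and $v = \bE[\overline{\xi} g]$. If $u \in \cU$ and $|u(v)| = 1$, then $\bE|u(g)|^2 \leq 1$, and equality in the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
u(g) = u(v) \xi \quad \text{almost surely}.
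\end{equation}
In particular, $\xi = \phi(y)$ and $\bE|\xi|^2 = 1$. We draw two conclusions. First,
\[ n = \bE[ (\re \xi) \tau ] - i \, \bE[ (\im \xi) \tau ] \in W + iW, \]
so $N = W + iW$. Second, suppose $u \in \cU$ has $|u(n)| = 1$. Then $u \in \cU_\infty$, and (\ref{eq:CS}) reads $u(\tau) = u(n) \phi(y)$. Thus $\re u(\tau) = \theta(y)$ for a real linear map $\theta$, and Lemma \ref{lem:random} gives $\bE[(\re u(\tau))^2] = 0$. So $u(n) \xi$ is almost surely imaginary, which determines $u(n)$ up to sign. We have shown that
\begin{equation}\label{eq:signs}
\|n\|_\cU \leq 1, \quad u, u' \in \cU, \quad |u(n)| = |u'(n)| = 1 \quad \implies \quad u(n) = \pm u'(n).
\end{equation}

Suppose $\dim_\bC N \geq 2$, so that $W$ contains a real plane $\Pi$. Let $\{ s n_1 + t n_2 : s^2 + t^2 \leq 1 \}$ be the ellipse of largest area in the unit ball of $(\Pi, \|\cdot\|_\cU)$. For each $u \in \cU$, we may write $(u(n_1), u(n_2)) = i \, a(u)$, where $a(u) \in \bR^2$ has Euclidean length at most $1$. By John's theorem \cite{John}, the ellipse meets the boundary of the unit ball in two independent points. Hence there are $u, u' \in \cU$ for which $a(u)$ and $a(u')$ are independent unit vectors. The point $n = n_1 + i n_2$ has $\|n\|_\cU = |u(n)| = |u'(n)| = 1$, but $u(n) \neq \pm u'(n)$. This contradicts (\ref{eq:signs}).

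\smallskip
\textit{Step 3: if $W = \{0\}$, then $F$ is a segment.} By Lemma \ref{lem:random}, $\bE[y \tau^*] = 0$, so every member of $\cM$ is block diagonal with respect to $V \oplus N$. Suppose $L_F$ contains a complex line $\bC y_0$, and choose a nonzero $n \in N$. Each $u \in \cU$ annihilates $y_0$ or $n$, so Lemma \ref{lem:limit}(\ref{it:span}) applies to $y_0 n^* + n y_0^*$. This is impossible, as that matrix is not block diagonal. Therefore $L_F$ is totally real.

Assume that $k = \dim_\bR L_F \geq 2$. Let $\Gamma_0$ maximize the determinant on $\cM$. Its first block is the covariance of a vector in $L_F$. So there are bases $e_1, \ldots, e_k$ of $L_F$ and $e_{k+1}, \ldots, e_m$ of $N$ with $\Gamma_0 = \sum_l e_l e_l^*$. In these coordinates, $\Gamma_0 = I$, and each $\Gamma \in \cM$ satisfies
\[ \tr \Gamma \leq m, \qquad \Gamma_{12} \in \bR, \qquad \Gamma_{1m} = \Gamma_{2m} = 0. \]
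Set $e_\pm = (e_1 \pm i e_2)/\sqrt{2}$ and
\[ D = - e_- e_-^* + e_+ e_m^* + e_m e_+^* - e_m e_m^*. \]
If $u \in \cU \setminus \cU_\infty$, then $u(e_m) = 0$, so $D[u] \leq 0$. If $u \in \cU_\infty$, then $u(e_1)$ and $u(e_2)$ are imaginary. Hence $|u(e_-)| = |u(e_+)|$, and
\[ D[u] \leq -\big( |u(e_+)| - |u(e_m)| \big)^2 \leq 0. \]
By Lemma \ref{lem:limit}(\ref{it:dom}), $I + \varepsilon D \leq \Gamma$ for some $\varepsilon > 0$ and some $\Gamma \in \cM$. The functional $\psi(x) = x_1 - i x_2 + x_m$ has $\psi(e_+) = \sqrt{2}$, $\psi(e_-) = 0$, and $\psi(e_m) = 1$. Therefore
\[ \Gamma_{11} + \Gamma_{22} + \Gamma_{mm} = \Gamma[\psi] \geq 3 + \varepsilon (2\sqrt{2} - 1) > 3. \]
The remaining diagonal entries of $\Gamma$ are at least $1$, so $\tr \Gamma > m$. This contradiction shows that $k = 1$.

\smallskip
Steps 1 and 2 give (\ref{case:hyper}) when $W \neq \{0\}$, and Step 3 gives (\ref{case:segment}) otherwise.
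\end{proof}

We next consider boundary points like those in Example \ref{ex:ball}. Call $p \in K$ a \textit{ball point} if it lies on the boundary sphere of a closed Euclidean ball of the real affine hull of $K$ that is contained in $K$, and it also lies on the relative boundary of $K$. Every compact convex set with more than one point has a ball point: take a point of the relative boundary that is closest to a given point of the relative interior. A ball point is quadratically flat in all tangent directions at once, and this makes $W$ large.

\begin{lemma}\label{lem:tangent}
Suppose $0$ is a ball point of $K$, and let $T \subseteq L$ be the real hyperplane tangent to the ball at $0$. Then
\[ \dim_\bR (W \cap \widehat{L}) \geq d - 1 - \dim_\bR (V \cap T). \]
\end{lemma}
\begin{proof}
There are $\nu \in L$ and $s_0 > 0$ such that $st + s^2 \nu \in K$ for all unit vectors $t \in T$ and all real $s$ with $|s| \leq s_0$. Let $u \in \cU_\infty$. By (\ref{eq:halfplane}), $\re w_j(f - p_j) \geq -1/(2c_j)$ for all $f \in K$. Since $2p_j \in K$, this gives $\re w_j(p_j) \geq -1/(2c_j)$, and therefore
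\[ \re w_j(f) \geq -1/c_j, \qquad f \in K. \]
For large $j$, apply this to $f = st + s^2 \nu$ with $s = \pm 1/c_j$. The result is
\[ |\re w_j(t)| \leq 1 + \frac{\|w_j\| \, \|\nu\|}{c_j}. \]
By (\ref{eq:wj}), the restrictions of $\re w_j$ to $T$ are uniformly bounded.

Pass to a subsequence along which $C_j^{-1} T$ converges to a subspace $\widehat{T} \subseteq \widehat{L}$ of real dimension $d - 1$. Each $g \in \widehat{T}$ is a limit of vectors $C_j^{-1} t_j$ with $t_j \in T$. Since $C_j \to P$, we have $t_j \to Pg$, so $P$ maps $\widehat{T}$ into $V \cap T$. If $Pg = 0$, then $g \in N$ and $t_j \to 0$. In that case $\re u(g) = \lim_j \re w_j(t_j) = 0$ for every $u \in \cU_\infty$. So the kernel of $P|_{\widehat{T}}$ lies in $W \cap \widehat{L}$, and the claim follows by counting dimensions.
\end{proof}

\begin{proposition}\label{prop:ball}
Suppose that $m \geq 2$, that $0$ is a ball point of $K$, and that $F$ is a point or a segment. Then $m = 2$ and $d \leq 3$.
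\end{proposition}
\begin{proof}
Note that $d \geq m$, since $K$ is spanning.

Suppose $F$ is a segment. Then $W = \{0\}$ by Proposition \ref{prop:faces}, so Lemma \ref{lem:tangent} gives $d - 1 \leq \dim_\bR(V \cap T) \leq 2$. If $m \geq 3$, then $m = d = 3$, so $L$ is totally real. In that case $V \cap T \subseteq V \cap L = L_F$, and the same inequality gives $d \leq 2$, a contradiction.

Suppose $F$ is a point, so that $V = \{0\}$ and $N = \bC^m$. By Lemma \ref{lem:tangent}, there is a subspace $W_0 \subseteq W \cap \widehat{L}$ of real dimension $d - 1$. It is totally real, so $d \leq m + 1$. It remains to rule out $m \geq 3$.

The space $\widehat{L}$ spans $\bC^m$ over $\bC$, by Lemma \ref{lem:random} applied to a positive definite member of $\cM$. If $d = m$, extend a real basis $e_1, \ldots, e_{m-1}$ of $W_0$ to a real basis $e_1, \ldots, e_m$ of $\widehat{L}$. If $d = m + 1$, then $\bC^m = W_0 \oplus iW_0$, and we choose a real basis $e_1, \ldots, e_m$ of $W_0$ with $\widehat{L} = W_0 + i \bR e_m$. In both cases, $e_1, \ldots, e_m$ is a complex basis of $\bC^m$. Since $m \geq 3$, the vectors $e_1$ and $e_2$ lie in $W$, and the first two coordinates of every vector of $\widehat{L}$ are real. By Lemma \ref{lem:random}, $\Gamma_{12}$ is real for every $\Gamma \in \cM$. On the other hand, $D = i(e_1 e_2^* - e_2 e_1^*)$ has $D[u] = 0$ for all $u \in \cU$, and $D_{12} = i$. This contradicts Lemma \ref{lem:limit}(\ref{it:span}).
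\end{proof}

\begin{theorem}\label{thm:convex}
A compact convex subset of a finite-dimensional complex vector space that has the row dilation property has complex dimension at most two.
\end{theorem}
\begin{proof}
Suppose the set has complex dimension $m \geq 3$, and identify its complex affine hull with $\bC^m$. Among its spanning faces, including the set itself, choose one of smallest real dimension and call it $K$. By Lemma \ref{lem:faces}, $K$ has the row dilation property. No proper face of $K$ is spanning. Hence, by Proposition \ref{prop:faces}, each proper face of $K$ is a point, a segment, or a set with nonempty interior in a complex hyperplane.

Choose a ball point of $K$, and let $F$ be the proper face that contains it in its relative interior. Since $m \geq 3$, Proposition \ref{prop:ball} shows that $F$ is neither a point nor a segment. So $F$ has nonempty interior in a complex hyperplane, which we identify with $\bC^{m-1}$.

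Now $F$ is itself a spanning subset of $\bC^{m-1}$ with the row dilation property, and its real dimension is $2m - 2 \geq 4$. Its proper faces are faces of $K$ of real dimension less than $2m - 2$, so they are points or segments. As $m - 1 \geq 2$, Proposition \ref{prop:ball} applies to $F$ at any of its ball points. It gives $2m - 2 \leq 3$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Every complex Banach space with the $2$-summing property has dimension at most three, and this bound is attained.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:AFJS}, such a space has finite dimension $n$. If $n \geq 1$, Proposition \ref{prop:reduction} provides a compact convex set of complex dimension $n - 1$ with the row dilation property. Theorem \ref{thm:convex} gives $n - 1 \leq 2$. The bound is attained by $\ell_\infty^3$.
\end{proof}

In the language of \cite{BM}, no space of dimension four or more has Property P. Since Property Q implies Property P, no such space has Property Q either. This extends the negative half of the result for $\ell_\infty^n$ in \cite{GMMR26a} to all norms.

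The failure is also uniform. To see this, we use local duality of ultraproducts \cite[Theorem 7.3]{Heinrich}. It states that if $X = (X_j)_\omega$ is an ultraproduct, $Y \subseteq X$ and $Z \subseteq X^*$ are finite-dimensional, and $\varepsilon > 0$, then there is a map $J: Z \to (X_j^*)_\omega$ of norm at most $1 + \varepsilon$ with $(Jf)(x) = f(x)$ for all $f \in Z$ and $x \in Y$.

\begin{corollary}\label{cor:gap}
There is a constant $c > 1$ such that every complex Banach space $X$ of dimension at least four admits an operator $S$ into a Hilbert space with $\|S\| = 1$ and $\pi_2(S) \geq c$.
\end{corollary}
\begin{proof}
If not, there are spaces $X_j$ of dimension at least four such that $\pi_2(S) \leq (1 + 1/j) \|S\|$ for all operators $S$ from $X_j$ into a Hilbert space. Let $X = (X_j)_\omega$ for a free ultrafilter $\omega$. Then $\dim X \geq 4$, as one sees from Auerbach bases of four-dimensional subspaces. We show that $X$ has the $2$-summing property, contrary to Theorem \ref{thm:main}.

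Let $A: \ell_2^k \to X$ and $S: X \to H$ be contractions. To bound the Hilbert--Schmidt norm of $SA$, we may assume that the Hilbert space $H$ is finite-dimensional. The map $A$ lifts to maps $A_j: \ell_2^k \to X_j$ with $\lim_\omega \|A_j\| \leq 1$. Apply local duality to the ranges of $A$ and $S^*$, lift $JS^*$ in the same way, and take adjoints. This gives maps $S_j: X_j \to H$ with $\lim_\omega \|S_j\| \leq 1 + \varepsilon$ and $\lim_\omega S_j A_j = SA$. Hence
\[ \|SA\|_{HS} \leq \lim_\omega \, (1 + 1/j) \, \|S_j\| \, \|A_j\| \leq 1 + \varepsilon. \]
Since $\varepsilon$ is arbitrary, $\pi_2(S) \leq 1$.
\end{proof}

Our last consequence is the translation to little Parrott homomorphisms. The translation itself is due to Bagchi and Misra \cite{BM}, and we include the short argument.

\begin{corollary}\label{cor:parrott}
Let $\Omega$ be the closed unit ball of any norm on $\bC^n$, $n \geq 4$. There are rows $\rho_1, \ldots, \rho_n \in M_{1,n}(\bC)$ such that the commuting matrices
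\[ T_l = \begin{bmatrix} 0 & \rho_l \\ 0 & 0 \end{bmatrix} \in M_{n+1}(\bC) \]
satisfy $\|q(T)\| \leq \sup_\Omega |q|$ for every scalar polynomial $q$, while the same inequality fails for some row of linear polynomials.
\end{corollary}
\begin{proof}
Let $X$ be the normed space with unit ball $\Omega$. By Theorem \ref{thm:main}, there are contractions $A: \ell_2^k \to X$ and $S: X \to \ell_2^n$ with $\|SA\|_{HS} > 1$. Since $A$ has rank at most $n$, we may take $k = n$. Let $\rho_l$ be the $l$th row of $A$. Then
\[ q(T) = \begin{bmatrix} q(0) & dq(0) A \\ 0 & q(0) I \end{bmatrix}. \]
If $|q| \leq 1$ on $\Omega$, the Schwarz lemma gives $\|dq(0) A\| \leq \|dq(0)\|_{X^*} \leq 1 - |q(0)|^2$, so $q(T)$ is a contraction. The coordinates $q_1, \ldots, q_n$ of $S$ form a row of norm at most $1$ on $\Omega$. However, the block row $[\, q_1(T) \; \cdots \; q_n(T) \,]$ has norm $\|SA\|_{HS} > 1$.
\end{proof}

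We close with two problems that our argument does not resolve. In dimension three, Propositions \ref{prop:faces} and \ref{prop:ball} still restrict the faces of the unit ball, but they do not determine them.

\begin{question}
Is every three-dimensional complex space with the $2$-summing property isometric to $\ell_\infty^3$ or $\ell_1^3$?
\end{question}

The proof of Corollary \ref{cor:gap} uses compactness, so it gives no numerical value for the constant.

\begin{question}
What is the largest constant $c$ in Corollary \ref{cor:gap}? Is $\ell_\infty^4$ an extremal space?
\end{question}

\end{document}
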